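# Harmonics on factored spheres of every dimension and the Bethe ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Complete orthonormal sets of Laplacian eigenmodes are constructed on all spherical space forms, homogeneous or not, in every dimension. Each mode is a finite sum of products of two kinds of factor. The first kind consists of circular harmonics and Hopf lifts of binary polyhedral covariants. The second consists of Bethe wavefunctions of the su(1,1) Heisenberg chain, which respect the cyclic permutations made by the deck group. Modes transforming according to any irrep of the deck group are obtained at the same time. For Wolf's types I and II the scalar modes are picked out by a congruence, and the missing labels are the eigenvalues of explicit commuting operators.

## 1. Introduction.

A spherical space form of odd dimension can be written $S^{2n-1}/\Gamma$, where $\Gamma$ is a finite subgroup of U($n$) acting freely on the unit sphere (Wolf [1], ch. 7). Its Laplacian eigenmodes are the homogeneous polynomials in $z,\bar z$ for which
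$$
\Box\Psi\equiv\sum_{r=1}^n\frac{\partial^2\Psi}{\partial z_r\,\partial\bar z_r}=0,\qquad \Psi(\gamma z)=\Psi(z),\quad\gamma\in\Gamma, \tag{1}
$$
and degree $l$ gives the eigenvalue $l(l+2n-2)$. In even dimensions the only factor is projective space, which needs no discussion. The purpose of this paper is to solve (1) by an orthonormal basis, for every $n$, $\Gamma$ and $l$.

Dowker [2] treats the homogeneous factors of $S^3$. He obtains polyhedral harmonics from Klein's binary forms and lifts them by the Hopf map. Degenerate modes found in this way are not orthogonal, and he ends by raising the question of the missing label. Other three-dimensional constructions are those of Lehoucq, Uzan and Weeks [3], Lachièze-Rey and Caillerie [4], Weeks [5] and Bellon [6].

In higher dimensions the degeneracies follow from Ikeda's generating function [7] and are still actively studied [8,9]. The modes on lens spaces are found by selection from polyspherical harmonics. I know of no explicit orthonormal basis for the general space form.

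There is an obstacle that is absent on $S^3$. The deck group typically permutes three or more subspaces cyclically. The polyspherical harmonics of Vilenkin [10], and the ellipsoidal ones which Harnad and Winternitz [11] relate to the Gaudin chain, depend on a linear ordering of these subspaces, and the permutation mixes them. For three subspaces of equal weight, Dunkl [12] found a suitable basis from a third order operator. The corresponding conserved charge of the su(1,1) chain is used to classify three-quark operators by Braun *et al.* [13].

I show that the *periodic* su(1,1) chain removes the obstacle in general, and that cyclic permutations and binary forms are all that a space form can require. The result is formula (26). Apart from closed expressions, it needs only

- the unique minimum of an explicit strictly convex function,
- eigenvectors of explicit tridiagonal matrices, and
- one finite table for each $\Gamma$, which serves for all degrees.

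For Wolf's types I and II the scalar modes need only the first of these.

The Bethe ansatz of section 3 and the tensor operators of section 4 are established tools. What I add is their combination with the structure of free actions, and the modes that result.

## 2. Harmonic polynomials and direct sums

I take the monomials $z^\alpha\bar z^\beta$ to be orthogonal, with squared norms $\alpha!\,\beta!$. Apart from a factor depending on the degree, this is Fischer's scalar product on $\mathbb R^{2n}$. It is O($2n$) invariant, it is multiplicative over orthogonal sums of spaces, and it makes $\Box$ adjoint to multiplication by $t=|z|^2$.

The harmonics of degree $l$ form an irrep of O($2n$). Evaluation on $z_1^l$ therefore shows that, for any such harmonic,
$$
\|h\|^2=(n)_l\,\langle|h|^2\rangle, \tag{2}
$$
where $\langle\ \rangle$ is the mean over the sphere and $(n)_l=n(n+1)\cdots(n+l-1)$. With $\kappa=l+n$ one also has
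$$
\Box(t^ah)=a(a-1+\kappa)\,t^{a-1}h,\qquad \|t^ah\|^2=a!\,(\kappa)_a\,\|h\|^2. \tag{3}
$$
By Gauss's decomposition, the $t^ah$ form an orthogonal basis of all polynomials when $h$ runs over an orthonormal basis of homogeneous harmonics.

Now let $W=W_1\oplus\cdots\oplus W_p$ be an orthogonal sum of complex spaces. Let $t_r$ be the squared radius in $W_r$, let $h_r$ be a member of such a basis on $W_r$, and put $\kappa_r=\deg h_r+\dim W_r$. Introduce
$$
X^+_r=t_r,\qquad X^-_r=t_r\partial_r^2+\kappa_r\partial_r,\qquad X^0_r=t_r\partial_r+\tfrac12\kappa_r,
$$
where $\partial_r=\partial/\partial t_r$. From (3), the product $\varphi(t_1,\dots,t_p)\,h_1\cdots h_p$ is harmonic exactly when
$$
\sum_rX_r^-\,\varphi=0. \tag{4}
$$
Its norm is that of $\varphi$ in the scalar product for which the monomials $\prod t_r^{a_r}$ are orthogonal, with squared norms $\prod a_r!\,(\kappa_r)_{a_r}$. Different choices of the $h_r$ give orthogonal subspaces, each preserved by $\Box$. Hence *orthonormal bases of harmonics on the $W_r$, together with orthonormal bases of solutions of (4), give an orthonormal basis of harmonics on $W$.*

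The operator in (4) is onto, being adjoint to multiplication by $\sum t_r$. The number of independent homogeneous solutions of degree $M$ is thus
$$
\binom{M+p-1}{M}-\binom{M+p-2}{M-1}=\binom{M+p-2}{M}. \tag{5}
$$

## 3. Cyclic harmonics

I require solutions of (4) that change only by a phase when the pairs $(\kappa_r,t_r)$ are shifted cyclically. Define
$$
L_r(u)=\begin{pmatrix}u-iX^0_r& iX^+_r\\ -iX^-_r&u+iX^0_r\end{pmatrix},\qquad
L_1(u)\cdots L_p(u)=\begin{pmatrix}A(u)&B(u)\\C(u)&D(u)\end{pmatrix}. \tag{6}
$$
The operators $-X_r^0$, $X_r^+$, $-X_r^-$ commute like the angular momenta $S^z$, $S^-$, $S^+$. So (6) is the monodromy matrix of a Heisenberg chain with spins $-\kappa_r/2$. The constant polynomial $1$ is the vacuum. It is annihilated by $C$, and on it $A$ and $D$ take the values
$$
a(u)=\prod_r\big(u-\tfrac i2\kappa_r\big),\qquad d(u)=\prod_r\big(u+\tfrac i2\kappa_r\big).
$$
Taking the adjoint of each entry turns $L_r$ into $\sigma_xL_r\sigma_x$ for real $u$. Hence $B^\dagger=C$, and the transfer matrix $A+D$ is Hermitian.

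I quote three standard facts, which depend only on the commutation relations and the vacuum (see Faddeev [14] and Slavnov [15]). Let $u_1,\dots,u_M$ be distinct real numbers satisfying the Bethe equations
$$
\frac{a(u_j)}{d(u_j)}=\prod_{k\ne j}\frac{u_j-u_k+i}{u_j-u_k-i}, \tag{7}
$$
and set $Q(u)=\prod_j(u-u_j)$ and $\varphi=i^{-M}B(u_1)\cdots B(u_M)\,1$.

**(a)** The transfer matrix commutes with the sums $\sum_rX_r^{\pm}$ and $\sum_rX^0_r$. The polynomial $\varphi$ satisfies (4), and $(A(u)+D(u))\varphi=\tau(u)\varphi$, where
$$
\tau(u)\,Q(u)=a(u)\,Q(u-i)+d(u)\,Q(u+i). \tag{8}
$$

**(b)** The composite model formula of Izergin and Korepin [16], with $B=it_r$ at a single site, reads
$$
\varphi=\sum_{x_1,\dots,x_M=1}^p\ \prod_{j=1}^M t_{x_j}\,w_{x_j}(u_j)\prod_{j,k:\ x_j<x_k}\frac{u_j-u_k+i}{u_j-u_k}, \tag{9}
$$
where
$$
w_x(u)=\prod_{r<x}\big(u-\tfrac i2\kappa_r\big)\prod_{r>x}\big(u+\tfrac i2\kappa_r\big).
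$$

**(c)** The Gaudin–Korepin formula [17] gives the norm,
$$
\|\varphi\|^2=\prod_ja(u_j)\,d(u_j)\,\prod_{j<k}\Big(1+\frac1{(u_j-u_k)^2}\Big)\,\det\mathcal G, \tag{10}
$$
with
$$
\mathcal G_{jk}=\delta_{jk}\bigg(\sum_r\frac{\kappa_r}{u_j^2+\kappa_r^2/4}+\sum_{k'=1}^M\frac2{1+(u_j-u_{k'})^2}\bigg)-\frac2{1+(u_j-u_k)^2}.
$$

Completeness of these states is discussed, for equal spins, by Derkachov, Korchemsky and Manashov [18]. As I need unequal spins and a definite labelling, I give a proof. It uses the convexity method of Yang and Yang [19] (*cf.* [20,21]).

The label is a sequence of integers, possibly empty,
$$
\nu:\quad 1\le\nu_1\le\nu_2\le\cdots\le\nu_M\le p-1,\qquad |\nu|=\sum_j\nu_j .
$$
The number of sequences of length $M$ is exactly (5). For each, consider the equations
$$
\sum_r\arctan\frac{2u_j}{\kappa_r}+\sum_{k}\arctan(u_j-u_k)=\pi I_j,\qquad I_j=\frac p2-\nu_j+\frac{M+1}2-j. \tag{11}
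$$
These imply (7), because $(u+ic)/(u-ic)=-e^{-2i\arctan(u/c)}$ and $2I_j\equiv p+M-1$ mod 2.

With $\Theta(u;c)=\int_0^u\arctan(y/c)\,dy$, equations (11) say that $(u_1,\dots,u_M)$ is a critical point of
$$
\mathcal Y=\sum_{j,r}\Theta(u_j;\kappa_r/2)+\sum_{j<k}\Theta(u_j-u_k;1)-\pi\sum_jI_ju_j .
$$
This function is strictly convex, and its positive definite Hessian is $\mathcal G/2$. Moreover, $\Theta(u;c)$ differs from $\pi|u|/2$ by a logarithmic amount, and
$$
\sum_{j<k}|u_j-u_k|\ge\sum_{j<k}(u_j-u_k)=\sum_j(M+1-2j)\,u_j .
$$
Up to logarithmic terms, therefore,
$$
\mathcal Y\ \ge\ \frac{\pi p}2\sum_j|u_j|-\pi\sum_j\Big(\frac p2-\nu_j\Big)u_j\ \ge\ \pi\sum_j|u_j| .
$$
So $\mathcal Y$ has a minimum, and (11) has exactly one real solution.

The left side of (11) is the value at $u_j$ of a strictly increasing function which is the same for all $j$, while the $I_j$ strictly decrease. It follows that $u_1>\cdots>u_M$ and that the set of roots determines $\nu$. By (10), $\varphi\neq0$.

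For given $\kappa_r$, different labels have different eigenvalues $\tau(u)$, even if their lengths differ. For suppose that $Q_1$ and $Q_2$ satisfy (8) with the same $\tau$. Then
$$
U(u)=Q_1(u+i)\,Q_2(u)-Q_1(u)\,Q_2(u+i)
$$
obeys $d(u)U(u)=a(u)U(u-i)$. If $U\ne0$, the next-to-leading coefficients give $\deg U=-\sum\kappa_r$, which is impossible. Thus $Q_1/Q_2$ is periodic, and so $Q_1=Q_2$. Since the transfer matrix is Hermitian, the $\varphi$ are mutually orthogonal. By the count (5), they are complete.

I now turn to the cyclic shift. Define
$$
\delta_r=\sum_j\Big(\pi-2\arctan\frac{2u_j}{\kappa_r}\Big),\qquad\text{so that}\qquad e^{i\delta_r}=\prod_j\frac{u_j+i\kappa_r/2}{u_j-i\kappa_r/2}.
$$
Summing (11) over $j$ gives
$$
\sum_r\delta_r=2\pi|\nu|. \tag{12}
$$

Move the pair $(\kappa_1,t_1)$ from the first place to the last. The roots and the norm are unchanged. Take a term of (9), keep each root attached to the same variable, and let $S$ be the set of those $j$ attached to $t_1$. The factors $w$ are multiplied altogether by
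$$
e^{i\delta_1}\prod_{j\in S}\frac{a(u_j)}{d(u_j)},
$$
and the pair factors by
$$
\prod_{j\in S,\ k\notin S}\frac{u_j-u_k-i}{u_j-u_k+i}.
$$
The two products cancel, as is seen by multiplying (7) over $j\in S$. Every term, and hence $\varphi$, is multiplied by $e^{i\delta_1}$.

It is convenient to rephase and normalise,
$$
\Phi_\nu(\kappa;t)=\exp\Big(-\frac ip\sum_rr\,\delta_r\Big)\,\frac{\varphi}{\|\varphi\|}. \tag{13}
$$
The shift increases $\sum r\delta_r$ by $p\delta_1-\sum\delta_r$. Using (12), I reach the result of this section.

*For any positive $\kappa_r$, the $\Phi_\nu$ are an orthonormal basis of the solutions of (4), and*
$$
\Phi_\nu(\kappa_2,\dots,\kappa_p,\kappa_1;\,t_2,\dots,t_p,t_1)=e^{2\pi i|\nu|/p}\;\Phi_\nu(\kappa_1,\dots,\kappa_p;\,t_1,\dots,t_p). \tag{14}
$$

## 4. Polyhedral harmonics

On a complex line the orthonormal harmonics are $h_m=z^m/\sqrt{m!}$ and $h_{-m}=\bar z^{\,m}/\sqrt{m!}$, for $m\ge0$. They satisfy $h_m(e^{i\theta}z)=e^{im\theta}h_m(z)$ for every integer $m$.

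On a complex plane I need harmonics adapted to the binary octahedral or binary icosahedral group, $G$. Labelling these by an invariant operator is an old device [22–24]. I include the short argument that the label suffices.

The binary forms of degree $2s$ have the orthonormal basis
$$
Z_\mu=\frac{z_1^{s+\mu}z_2^{s-\mu}}{\sqrt{(s+\mu)!\,(s-\mu)!}},\qquad -s\le\mu\le s,
$$
on which the angular momentum $\mathbf J$ acts as usual. Set $q=4$ for the octahedral group and $q=5$ for the icosahedral one, and take
$$
K=J_x^4+J_y^4+J_z^4\quad(q=4),\qquad K=J_z^6+\sum_{k=1}^5(\mathbf a_k\cdot\mathbf J)^6\quad(q=5). \tag{15}
$$
Here $\sqrt5\,\mathbf a_k=(2\cos\frac{2\pi k}5,\,2\sin\frac{2\pi k}5,\,1)$. Each sum runs over the vertex axes of the polyhedron, so $K$ is Hermitian and commutes with $G$.

In particular, $K$ commutes with $g_q={\rm diag}(e^{i\pi/q},e^{-i\pi/q})\in G$. It can therefore change $\mu$ only by $0$ or $\pm q$. Expanding (15) in $J_\pm$ and $J_z$ gives
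$$
\langle Z_{\mu+q},KZ_\mu\rangle=k_\mu=\Big[\frac{(s-\mu)!\,(s+\mu+q)!}{(s+\mu)!\,(s-\mu-q)!}\Big]^{1/2}\times\begin{cases}1/8,&q=4,\\ 3(2\mu+5)/25,&q=5.\end{cases} \tag{16}
$$
The last factor comes from the six orderings of one $J_z$ with five $J_+$. The eigenvalue equation for $\sum c_\mu Z_\mu$ is then the three-term recursion
$$
k_{\mu-q}\,c_{\mu-q}+e_\mu c_\mu+k_\mu\,c_{\mu+q}=\xi\,c_\mu. \tag{17}
$$
The diagonal entries $e_\mu$ play no part in the argument. With $X=s(s+1)$ they are, apart from a constant depending on $s$, the familiar crystal field polynomials
$$
\tfrac1{20}\big(35\mu^4-(30X-25)\mu^2\big),\qquad
\tfrac2{175}\big(231\mu^6-(315X-735)\mu^4+(105X^2-525X+294)\mu^2\big).
$$

Restrict $\mu$ to a residue class mod $q$, excluding the class of $5/2$ when $q=5$. No $k_\mu$ connecting two members of the class vanishes. An eigenvector is thus fixed by its first component, and the eigenvalues in the class are simple.

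For each irrep $\rho$ of $G$, fix unitary matrices with $\rho(g_q)$ diagonal, and write $\rho(g_q)_{11}=e^{2\pi i\mu_\rho/q}$. When $q=5$, order the basis so that this entry is not $-1$. This is possible since $\rho(g_5)=-1$ would put $g_5^2$ in the kernel. Its conjugates generate $G$, so $\rho$ would be trivial. Define the usual transfer operators,
$$
(P_\alpha F)(z)=\frac{\dim\rho}{|G|}\sum_{g\in G}\overline{\rho(g)_{1\alpha}}\;F(gz). \tag{18}
$$

The projector $P_1$ commutes with $K$, and its range lies in the class of $\mu_\rho$. Since the eigenvalues there are simple, $P_1$ either fixes or annihilates each eigenvector of (17) in that class. Those that it fixes are a basis of its range.

For each such normalised eigenvector $F$, the column $\mathbf F=(P_\alpha F)$ is a covariant, $\mathbf F(gz)=\rho(g)\mathbf F(z)$. By Schur orthogonality, the components of these columns, labelled by $(s,\rho,\xi)$, are an orthonormal basis of binary forms.

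The lift to the three-sphere is made with $\Lambda=\bar z_1\,\partial/\partial z_2-\bar z_2\,\partial/\partial z_1$. This operator commutes with $\Box$ and with SU(2). Together with $\Lambda^\dagger$ it generates a second SU(2), for which a binary form has highest weight $s$. Hence the components of
$$
\mathbf h_{s\rho\xi m}=\Big[\frac{(2s-b)!}{(2s)!\;b!}\Big]^{1/2}\Lambda^b\,\mathbf F,\qquad m=2s-2b,\quad b=0,\dots,2s, \tag{19}
$$
are orthonormal harmonics of degree $2s$. They number $(2s+1)^2$ and so are complete. Their transformation law is
$$
\mathbf h_{s\rho\xi m}(e^{i\theta}gz)=e^{im\theta}\rho(g)\,\mathbf h_{s\rho\xi m}(z),\qquad g\in G. \tag{20}
$$
Those with $m=0$ are Hopf pullbacks from $S^2$. The others come from raising and lowering, as in [2].

## 5. Spherical factors

I use two classical facts about a finite group that acts freely and linearly on a sphere ([1], chs. 5 and 6; see also Allcock [25]).

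- Its Sylow subgroups are cyclic or generalised quaternion.
- If it is not solvable, it has a subgroup SL(2,5)$\,\times N$ of index at most two, where $N$ is solvable and of order prime to 30 (Zassenhaus).

These lead to the following alternatives.

*Let $H\subset{\rm U}(W)$ be finite and act freely on the sphere, with $\dim W\ge2$. Then at least one of the following holds.*

*(i) $W=W_1\oplus W_2$, with both summands non-zero and invariant.*

*(ii) $H$ has a normal subgroup $H_1$ of prime index $p$, and $W=W_1\oplus gW_1\oplus\cdots\oplus g^{p-1}W_1$, where $W_1$ is $H_1$-invariant and $g\in H\setminus H_1$.*

*(iii) $\dim W=2$ and, in suitable unitary coordinates, $H\subset{\rm U}(1)\cdot G$, with $G$ one of the two groups of section 4.*

The sums are orthogonal. To prove this, suppose that (i) and (ii) fail. By Clifford's theorem, $W$ is then irreducible under $H$ and under every normal subgroup of prime index.

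First, *every abelian normal subgroup $Z$ consists of scalars*. Because the action is free, each character of $Z$ occurring in $W$ is faithful. So $Z$ is cyclic, and the stabiliser in $H$ of each of these characters is the centraliser $C_H(Z)$. The quotient $H/C_H(Z)\subset{\rm Aut}\,Z$ is abelian. If it were non-trivial, some normal subgroup of prime index would contain $C_H(Z)$. That subgroup would not be transitive on the eigenspaces of $Z$, and so would act reducibly. Hence $Z$ is central, and is scalar by Schur's lemma.

Let $H$ be solvable, so that its Fitting subgroup $F$ contains its own centraliser. The cyclic Sylow subgroups of $F$ are scalar, by what has just been shown. A generalised quaternion group of order at least 16 has a characteristic cyclic subgroup that is not central, and so cannot be a Sylow subgroup of $F$. Nor can $F$ be wholly scalar, for then $H=F$ and $\dim W=1$. Thus $F$ is generated by $Q_8$ and scalars, and $H$ modulo its scalars embeds in ${\rm Aut}\,Q_8\cong S_4$.

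The square of the degree of an irrep does not exceed the index of the centre, so $(\dim W)^2\le24$. Also $\dim W$ is even, as $Q_8$ acts freely. If $\dim W$ were 4, the quotient would be all of $S_4$. The preimage of $A_4$ would then have index two and act reducibly, since $12<16$. Therefore $\dim W=2$.

Let $H$ be non-solvable. The factor $N$ is normal in $H$. Its Fitting subgroup is cyclic, hence scalar, and contains its own centraliser in $N$. So $N$ is scalar, and $W$ is irreducible under SL(2,5). The faithful irreps of this group have degrees 2, 2, 4 and 6. The last two are the third and fifth symmetric powers of the defining one, and in them an element of order three has a fixed vector. Again $\dim W=2$.

Finally, the image of $H$ in SO(3) is neither cyclic nor dihedral, since either case would supply a non-scalar abelian normal subgroup. It is therefore tetrahedral, octahedral or icosahedral. The first is contained in the second, and (iii) follows.

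Now start with $(\Gamma,\mathbb C^n)$ and apply these alternatives repeatedly. In case (i), continue with $(H,W_1)$ and $(H,W_2)$. In case (ii), continue with $(H_1,W_1)$ and carry the resulting decomposition to $W_r=g^{r-1}W_1$ by $g^{r-1}$. Stop at a line or at a plane of type (iii).

The outcome is a tree of subspaces $W_v$. Each inner vertex $v$ has $p_v$ numbered children whose sum is $W_v$, and the leaves are lines and planes. In case (ii), each $h\in H$ satisfies $hg^{r-1}\in g^{r+c-1}H_1$, with $c$ independent of $r$. Hence, by induction, $\Gamma$ acts on the tree and preserves the cyclic orders. That is, *$\gamma$ takes child $r$ of $v$ to child $r+c_v(\gamma)$, mod $p_v$, of $\gamma v$.*

Choose unitary coordinates $z_v$ on one leaf in each orbit, as in (iii) if it is a plane, and transport them to the other leaves by fixed elements of $\Gamma$. Then
$$
(\gamma z)_{\gamma v}=e^{i\theta_v(\gamma)}\,g_v(\gamma)\,z_v, \tag{21}
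$$
where $g_v=1$ on a line, and $g_v$ lies in the appropriate $G$ on a plane. The matrix in (21) represents an element of the stabiliser of a leaf. Its determinant shows that $\theta_v$ is a multiple of $\pi/|\Gamma|$.

A plane can occur only if $A_4$ is a quotient of a subgroup of $\Gamma$. A group of Wolf's type I or II has a subgroup of index at most two whose Sylow subgroups are all cyclic, and this excludes $A_4$. For these two types every leaf is a line.

## 6. Scalar and twisted modes

A *label*, $\sigma$, assigns

- an integer $m_v$ to each line,
- a set $(s_v,\rho_v,\xi_v,m_v)$, as in (19), to each plane, and
- a sequence $\nu_v$, of any length $M_v\ge0$ and with entries in $\{1,\dots,p_v-1\}$, to each inner vertex.

The degree $l_v$ is $|m_v|$ on a line and $2s_v$ on a plane. At an inner vertex it is $2M_v$ plus the degrees of the children. The degree at the root is denoted by $l$.

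Put $\kappa_v=l_v+\dim W_v$, and let $t_v$ be the squared length of the projection of $z$ on $W_v$. Writing $v1,\dots,vp$ for the children of $v$, define
$$
\mathbf Y_\sigma(z)=\prod_{v\ \rm inner}\Phi_{\nu_v}(\kappa_{v1},\dots,\kappa_{vp};\,t_{v1},\dots,t_{vp})\ \prod_{v\ \rm line}h_{m_v}(z_v)\ \bigotimes_{v\ \rm plane}\mathbf h_{s_v\rho_v\xi_vm_v}(z_v). \tag{22}
$$
This takes values in the space $E_\sigma$ of $\bigotimes_v\rho_v$, whose dimension is at most $6^{n/2}$ whatever the degree. Applying section 2 at each inner vertex, from the leaves upwards, shows that the components of the $\mathbf Y_\sigma$ are an orthonormal basis of all harmonics on $\mathbb C^n$.

The group acts on labels by $(\sigma\gamma)_v=\sigma_{\gamma v}$. In $\mathbf Y_\sigma(\gamma z)$, the factor belonging to an inner vertex $\gamma v$ has as its $r$th pair of arguments the pair numbered $r-c_v(\gamma)$ at $v$ in $\mathbf Y_{\sigma\gamma}(z)$. Equations (14), (20) and (21) then give
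$$
\mathbf Y_\sigma(\gamma z)=R(\sigma,\gamma)\,\mathbf Y_{\sigma\gamma}(z), \tag{23}
$$
where the unitary map $R(\sigma,\gamma):E_{\sigma\gamma}\to E_\sigma$ has the entries
$$
R(\sigma,\gamma)_{\alpha\beta}=\exp\bigg(i\sum_{v\ \rm leaf}m_{\gamma v}\,\theta_v-2\pi i\sum_{v\ \rm inner}\frac{c_v\,|\nu_{\gamma v}|}{p_v}\bigg)\prod_{v\ \rm plane}\rho_{\gamma v}(g_v)_{\alpha_{\gamma v}\beta_v}. \tag{24}
$$
The components of $\mathbf Y$ are independent, so (23) implies $R(\sigma,\gamma\gamma')=R(\sigma,\gamma)R(\sigma\gamma,\gamma')$. In particular, $R(\sigma,\cdot)$ is a representation of the stabiliser, $\Gamma_\sigma$, of the label.

Let $\lambda$ be a unitary representation of $\Gamma$ on a space $V$. A mode twisted by $\lambda$ is a $V$-valued homogeneous harmonic with $\Psi(\gamma z)=\lambda(\gamma)\Psi(z)$. The trivial $\lambda$ gives (1).

Expand $\Psi=\sum_\sigma\epsilon_\sigma\mathbf Y_\sigma$, where $\epsilon_\sigma$ maps $E_\sigma$ to $V$. By (23), the twisting condition is
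$$
\epsilon_\sigma R(\sigma,\gamma)=\lambda(\gamma)\,\epsilon_{\sigma\gamma}.
$$
On each orbit of labels, this fixes all the coefficients in terms of one, $\epsilon=\epsilon_\sigma$. The only restriction on that one is
$$
\epsilon\,R(\sigma,\eta)=\lambda(\eta)\,\epsilon,\qquad\eta\in\Gamma_\sigma. \tag{25}
$$

The solutions of (25) are the range of the orthogonal projector
$$
\epsilon\ \mapsto\ |\Gamma_\sigma|^{-1}\sum_{\eta\in\Gamma_\sigma}\lambda(\eta)^{-1}\epsilon\,R(\sigma,\eta).
$$
By (24), this depends on the label only through the subgroup $\Gamma_\sigma$, the irreps $\rho_v$, the $m_v$ mod $2|\Gamma|$ and the $|\nu_v|$ mod $p_v$. There are finitely many possibilities. Orthonormal solutions for the scalar product ${\rm tr}\,\epsilon^\dagger\epsilon'$ can therefore be tabulated once for all degrees.

Distinct labels are orthogonal, and $R$ and $\lambda$ are unitary. So each of the $|\Gamma:\Gamma_\sigma|$ labels in an orbit contributes ${\rm tr}\,\epsilon^\dagger\epsilon'$ to the scalar product of two modes. Converting to the sphere by (2) completes the proof of the main result.

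**Theorem.** *Let $S^{2n-1}/\Gamma$ be any spherical space form of odd dimension, and $\lambda$ any finite-dimensional unitary representation of $\Gamma$. Let $\sigma$ run over one label from each orbit, and $\epsilon$ over an orthonormal basis of solutions of (25). Then the functions*
$$
\Psi_{\sigma,\epsilon}(z)=\bigg[\frac{(n)_l}{|\Gamma:\Gamma_\sigma|}\bigg]^{1/2}\sum_{\gamma\in\Gamma_\sigma\backslash\Gamma}\lambda(\gamma)^{-1}\,\epsilon\,\mathbf Y_\sigma(\gamma z) \tag{26}
$$
*are a complete orthonormal set of Laplacian eigenmodes twisted by $\lambda$, for the measure of total volume one. The eigenvalue of $\Psi_{\sigma,\epsilon}$ is $l(l+2n-2)$.*

When every leaf is a line, $E_\sigma=\mathbb C$ and $R$ is a phase. An orbit then gives one scalar mode, with $\epsilon=1$, if
$$
\sum_{v\ \rm leaf}\frac{m_v\,\theta_v(\eta)}{2\pi}-\sum_{v\ \rm inner}\frac{c_v(\eta)\,|\nu_v|}{p_v}\ \in\ \mathbb Z\qquad\text{for all }\eta\in\Gamma_\sigma, \tag{27}
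$$
and none otherwise. This extends the lens space selection rule to all space forms of types I and II.

## 7. The missing labels

The labels have a meaning in terms of differential operators. On each leaf take the U(1) charge, whose eigenvalue is $m_v$. On each plane take also $\mathbf J^2$ and $K$, with $\mathbf J$ now acting on both $z$ and $\bar z$. At each inner vertex take the coefficients of $A(u)+D(u)$, formed from (6) with
$$
X_r^+=t_r,\qquad X_r^-=\Box_r,\qquad X_r^0=\tfrac12(\mathcal E_r+\dim W_r).
$$
Here $\Box_r$ and $\mathcal E_r$ are the Laplace and Euler operators of the $r$th child. By (3), these reduce to the operators of section 2 on the products considered there.

Each operator attached to a vertex $v$ commutes with $t_v$; at an inner vertex this is part of (a). It thus commutes with $|z|^2$ and restricts to the sphere. The factors of (22) from vertices above $v$ involve $W_v$ only through $t_v$. So every component of $\mathbf Y_\sigma$ is a joint eigenfunction, with real eigenvalues. The operators are consequently symmetric, and they commute with each other and with the Laplacian.

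The eigenvalues give $m_v$, $s_v$ and $\xi_v$ on the leaves. Working upwards, once the $\kappa_r$ of the children are known, $\tau(u)$ determines $\nu_v$, as shown in section 3. *The joint eigenvalues and the irreps $\rho_v$ therefore determine $\sigma$.*

The group $\Gamma$ permutes this finite list of operators, because a trace is cyclic and $K$ commutes with ${\rm U}(1)\cdot G$. Real polynomials in the operators that are invariant under these permutations descend to $S^{2n-1}/\Gamma$. Finitely many such polynomials separate the orbits of a finite group. If all leaves are lines, each orbit of labels carries at most one scalar mode. Hence *on every space form of type I or II these invariant operators have simple joint spectrum, and their eigenfunctions are the scalar modes (26).*

## 8. Examples

For the Poincaré space the tree is a single plane, and (25) selects the trivial $\rho$. The modes are the lifts (19) of the invariant eigenvectors of (17). These eigenvectors are orthonormal combinations of the products $f^aH^bT^c$ of Klein's forms used in [2], and $\xi$ is the missing label.

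A case with no analogue on the three-sphere is $S^5/\Gamma$, where $\Gamma$ has order 63 and is generated by
$$
\gamma_1z=(\zeta z_1,\zeta^2z_2,\zeta^4z_3),\qquad\gamma_2z=(z_2,z_3,\omega z_1),\qquad\zeta=e^{2\pi i/7},\quad\omega=e^{2\pi i/3}.
$$
The tree has one inner vertex and three lines. A label is $(m_1,m_2,m_3;\nu)$, where $\nu$ consists of $M_1$ ones and $M_2$ twos. The degree is $l=\sum|m_r|+2M_1+2M_2$.

Rule (27) for the diagonal subgroup, of order 21, is
$$
m_1+2m_2+4m_3\equiv0\pmod 7,\qquad m_1+m_2+m_3\equiv0\pmod3 .
$$
If the $m_r$ are not all equal there is no other condition, and (26) has three terms. If they all equal $m$, there is a single term, and $\gamma_2$ imposes
$$
m+M_1+2M_2\equiv0\pmod3 .
$$

These rules can be checked against the known degeneracies. Let $g_0(x)$ be the generating function for the lens space of the diagonal subgroup. Counting the admissible orbits gives
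$$
g(x)=\frac13\,g_0(x)+\frac23\,\frac{\sum_m\omega^mx^{3|m|}}{(1-\omega x^2)(1-\omega^2x^2)}=\frac13\,g_0(x)+\frac23\,\frac{1-x^2}{1+x^3+x^6}.
$$
Ikeda's formula [7] is $g(x)=(1-x^2)|\Gamma|^{-1}\sum_\gamma\det_{\mathbb R}(1-x\gamma)^{-1}$. Each of the 42 non-diagonal elements has determinant $1+x^3+x^6$, so the two expressions agree.

For $m=0$ all the $\kappa_r$ equal one, and the first non-constant mode has $\nu=(1,2)$ and $l=4$. The roots of (11) are $\pm\frac12$, and (9) gives
$$
\varphi=\tfrac14\big(t_1^2+t_2^2+t_3^2-2t_1t_2-2t_2t_3-2t_3t_1\big),\qquad t_r=|z_r|^2.
$$
Its squared norm is $3/2$ by direct evaluation, and $\frac1{64}\cdot2\cdot48=3/2$ by (10).

At $l=6$ there are two modes with $m=0$, namely $\nu=(1,1,1)$ and $\nu=(2,2,2)$. The charges and the Laplacian do not distinguish them. Equation (8) is solved by
$$
Q=u^3+\frac y7u^2+\frac u4-\frac y{420},\qquad\tau=2u^3-\frac{33}2u+y,\qquad y=\pm\frac32\sqrt{35},
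$$
and the modes are proportional to
$$
\sum_rt_r^3-\Big(\frac92-iy\Big)\sum_rt_r^2\,t_{r+1}-\Big(\frac92+iy\Big)\sum_rt_r\,t_{r+1}^2+36\,t_1t_2t_3 .
$$
They visibly satisfy (4) and are cyclically invariant. Their scalar product is $108+1296+24\big(\frac{81}4-\frac{315}4\big)=0$, as it should be.

## 9. Concluding remarks

The binary forms and the Hopf lift that give the modes on the homogeneous factors of $S^3$ have been shown to serve on every spherical space form, once they are joined by the cyclic harmonics (13). The modes are orthonormal from the start. No diagonalisation is made whose size is that of the degeneracy, other than the tridiagonal one, (17), on a single plane.

The sum (9) has $p^M$ terms, but it need not be used in practice. Applying the $2\times2$ products (6) one root at a time gives the coefficients of $\varphi$ in a number of operations that is polynomial in $M$ for fixed $p$.

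There are some limits. The Bethe roots and the eigenvalues $\xi$ are specified uniquely, but I do not give them in radicals. For types III to VI, the finite table (25) is a Clebsch–Gordan problem for a finite group, and has to be worked out for the group in hand. I have not treated differential forms or spinor fields.

Freeness of the action was used only to build the tree. The theorem therefore also holds for any orbifold whose group admits such a tree. This includes every finite nilpotent subgroup of U($n$), since each of its irreps of degree greater than one is induced from a normal subgroup of prime index.
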